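\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\I}{\mathrm i}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\title[Torus knot asymptotics without integrals]
{Proof of the Kashaev--Tirkkonen expansion without integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The full asymptotic expansion of the Kashaev invariant of a torus knot
is derived from a second order difference equation for a finite sum.
\end{abstract}
\maketitle

\section{Introduction}

The volume conjecture of Kashaev \cite{Kas} and of H.~Murakami and
J.~Murakami \cite{MM} relates the growth of the colored Jones invariants
of a knot to the simplicial volume of its complement. Kashaev and
Tirkkonen \cite{KT} settled it for torus knots by finding a complete
asymptotic expansion. They turn the invariant into a contour integral,
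move the contour to a saddle point, and collect residues on the way. The
later papers \cite{DK,HM} build on their integral. Hikami and Kirillov
\cite{HK}, following \cite{LZ,Zag}, gave another derivation, based on
theta functions and their Eichler integrals.

This note gives a more elementary proof, with no integrals and no modular
forms. We begin with the statement, in the notation of \cite{KT}.

Fix coprime positive integers $m,p$. Let $O$ be the unknot with zero
framing, and let the torus knot $L$ be its $(m,p)$ cable. By
\cite{Mor,RJ}, their Jones invariants of color $k$ at $q=e^h$ satisfy
\begin{equation}\label{jones}
2\sinh(kh/2)\frac{J_{L,k}(h)}{J_{O,k}(h)}=
\sum_{\epsilon=\pm1}\ \sum_{r=-(k-1)/2}^{(k-1)/2}
\epsilon\, e^{hmpr^2+hr(m+\epsilon p)+\epsilon h/2}.
\end{equation}
The ratio on the left is a Laurent polynomial in $e^{h/4}$. Its value
\[
\langle L\rangle_k=\lim_{h\to2\pi\I/k}\frac{J_{L,k}(h)}{J_{O,k}(h)}
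\]
is the Kashaev invariant, up to a phase \cite{MM}. Put
\[
\tau(x)=\frac{2\sinh(mx)\sinh(px)}{\sinh(mpx)}.
\]

\begin{theorem}[Kashaev--Tirkkonen]
For every fixed integer $R\ge1$, as $k\to\infty$,
\begin{multline}\label{main}
\langle L\rangle_k\,e^{\frac{\pi\I}{2k}\left(\frac mp+\frac pm\right)}
=\sum_{j=1}^{mp-1}\langle L\rangle_k^{(j)}\\
+\frac14e^{\pi\I kmp/2}\sum_{n=1}^{R}\frac1{n!}
\left(\frac{\pi\I}{2kmp}\right)^{n-1}(x\tau)^{(2n)}(0)+O(k^{-R}),
\end{multline}
where
\[
\langle L\rangle_k^{(j)}
=2\left(\frac k{2mp}\right)^{3/2}e^{\pi\I/4}(-1)^{(k-1)j}
e^{-\frac{\pi\I kj^2}{2mp}}\,j^2\sin\frac{\pi j}m\,\sin\frac{\pi j}p .
\]
\end{theorem}

The sum over $j$ has the form $k^{3/2}A_k$ with $A_k$ periodic in $k$,
and the case $R=1$ gives
$|\langle L\rangle_k|=|k^{3/2}A_k+e^{\pi\I kmp/2}|+O(1/k)$.
Since $A_k$ takes finitely many values, for large $k$ this lies between
$1/2$ and a constant multiple of $k^{3/2}$, whether or not $A_k$ vanishes.

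\begin{corollary}
Every torus knot satisfies the volume conjecture:
$k^{-1}\log|\langle L\rangle_k|\to0$ as $k\to\infty$.
\end{corollary}

The proof, in the next section, writes the invariant as a combination of
values of one finite sum $U(a)$. The second difference of $U$ consists of
just two terms, a constant and a Gaussian, and they produce the two sums
in (\ref{main}). The only estimate needed is Taylor's formula. The only
further result quoted is Gauss's classical evaluation (see \cite{BE}),
valid for all integers $N\ge1$:
\begin{equation}\label{gauss}
G:=\sum_{n\bmod 2N}e^{\pi\I n^2/2N}=e^{\pi\I/4}\sqrt{2N}.
\end{equation}

\section{Proof of the Theorem}

Denote the left hand side of (\ref{main}) by $K$, and set
\[
M=mp,\qquad N=Mk,\qquad t=\frac{\pi\I}{2N},\qquad g(n)=e^{tn^2}.
\]
The sequence $g$ is even and $2N$-periodic. Unless limits are shown,
$\sum_n$ runs over $-N\le n<N$ and $\sum_j$ over $|j|<M$.

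Assume $m,p\ge2$; the unknot is treated at the end. Then $(m-1)(p-1)$ is
even and positive, so the four numbers $M\pm m\pm p$ are odd and lie in
$(0,2M)$. Let $\chi$ be the $2M$-periodic sequence equal to $1$ at
$M\pm(m+p)$, to $-1$ at $M\pm(m-p)$, and to $0$ on the other residue
classes. Thus
\[
\sum_{n=1}^{2M}\chi(n)e^{-nx}=4e^{-Mx}\sinh(mx)\sinh(px).
\]
Dividing this identity by $1-e^{-2Mx}$ gives
\begin{equation}\label{gen}
\tau(x)=\sum_{n\ge1}\chi(n)e^{-nx}\qquad(x>0).
\end{equation}
Evaluating it at $x=-\pi\I j/M$ gives the finite Fourier expansion
\begin{equation}\label{fourier}
\chi(n)=\sum_jc_je^{-\pi\I jn/M},\qquad
c_j=-\frac2M(-1)^j\sin\frac{\pi j}m\,\sin\frac{\pi j}p,
\end{equation}
where the term $j=M$ is absent because $c_M=0$. Finally, for
$a\in\mathbb Z$ define
\[
U(a)=\sum_nn^2g(n-a).
\]

\begin{lemma}\label{one}
With $b_j=(-1)^{jk}c_j/g(jk)$ we have
\[
\sum_jb_j=0,\qquad K=-\frac1{8N}\sum_jb_jU(jk).
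\]
\end{lemma}

\begin{proof}
Completing the square in (\ref{jones}), we get
\begin{align*}
2\sinh(kh/2)\frac{J_{L,k}(h)}{J_{O,k}(h)}\,
e^{\frac h4\left(\frac mp+\frac pm\right)}
&=\sum_{\epsilon,r}\epsilon\,e^{h(2Mr+m+\epsilon p)^2/4M}\\
&=\frac12\sum_n\chi(n+N)\,e^{hn^2/4M}.
\end{align*}
Indeed, for $n=\pm(2Mr+m+\epsilon p)$, the number $n+N$ runs with $r$
through the $k$ integers in $[0,2N)$ congruent to $M\pm(m+\epsilon p)$
modulo $2M$. At $h=2\pi\I/k$ the factor $2\sinh(kh/2)$ has value $0$ and
derivative $-k$. Hence
\[
\sum_n\chi(n+N)g(n)=0,\qquad
K=-\frac1{8N}\sum_nn^2\chi(n+N)g(n).
\]
By (\ref{fourier}), $\chi(n+N)g(n)=\sum_jb_j\,g(n-jk)$. So the first
equation says that $G\sum_jb_j=0$, and the second is the stated formula
for $K$.
\end{proof}

Differentiation in $h$ is also used in \cite{KT}, and the expression of
the invariant as a Gauss sum with a quadratic weight and the coefficients
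$\chi$ is in \cite{HK}. The next lemma takes the place of the contour and
modular arguments of those papers. Put
\[
w(x)=\frac1{e^x+2+e^{-x}},\qquad
W(x)=\sum_{l=0}^{R-1}\frac{t^l}{l!}\,w^{(2l)}(x).
\]

\begin{lemma}\label{two}
There is a number $C_k$, independent of $a$, such that
\[
U(a)=C_k+Ga^2+4Ng(N-a)W(2ta)+O(k^{3-R})
\]
uniformly for integers $|a|\le N-k$.
\end{lemma}

\begin{proof}
Write $\Delta f(a)=f(a+1)-2f(a)+f(a-1)$. We have
$U(a)=\sum_nP(n+a)g(n)$, where $P$ is the $2N$-periodic extension of $n^2$
from $[-N,N]$. The sequence $\Delta P$ equals $2$, except at odd multiples
of $N$, where it equals $2-4N$. Therefore
\begin{equation}\label{diff}
\Delta U(a)=2G-4Ng(N-a).
\end{equation}

The first term is $\Delta(Ga^2)$. To match the second, let
$V(a)=g(N-a)W(2ta)$ and $x=2ta$. Since
$g(N-a\mp1)=-e^{t\pm x}g(N-a)$, we have $\Delta V(a)=-g(N-a)B$, where
\[
B=e^{t+x}W(x+2t)+2W(x)+e^{t-x}W(x-2t).
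\]
Regard $x$ and $t$ for a moment as independent variables, and let
$\partial=d/dx$. The product rule
$\partial\circ e^{\pm x}=e^{\pm x}(\partial\pm1)$ gives, as formal power
series in $t$,
\[
e^{t\partial^2}\circ e^{\pm x}=e^{\pm x}e^{t(\partial\pm1)^2}
=e^{t\pm x}e^{\pm2t\partial}e^{t\partial^2}.
\]
Applying $e^{t\partial^2}$ to the identity $(e^x+2+e^{-x})w=1$, we obtain
\[
\bigl(e^{t+x}e^{2t\partial}+2+e^{t-x}e^{-2t\partial}\bigr)\,
e^{t\partial^2}w=1.
\]
Here $e^{\pm2t\partial}$ is the Taylor series of the shift by $\pm2t$, and
$e^{t\partial^2}w\equiv W$ modulo $t^R$. So the Taylor series of $B$ in
$t$ is $1$ modulo $t^R$. For $|a|\le N-k$, the point $x=2ta$ lies in the
fixed disc $|x|\le\pi-\pi/M$, which contains no pole of $w$. Taylor's
formula therefore gives $B=1+O(k^{-R})$, uniformly in $a$.

By (\ref{diff}), the sequence $E(a)=U(a)-Ga^2-4NV(a)$ now satisfies
$\Delta E=O(k^{1-R})$ in this range. It is even, as $P$, $g$ and $W$ are,
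so $E(1)-E(0)=\frac12\Delta E(0)$. Summing twice, each time over at most
$N$ terms, we find $E(a)=E(0)+O(k^{3-R})$. Take $C_k=E(0)$.
\end{proof}

Telescoping an exponential sum away from its stationary points is the idea
behind the Kusmin--Landau inequality (see \cite{GK}). The formal operator
$e^{t\partial^2}$ has been applied to torus knots in \cite{Roz}, as a
formal Gaussian integral, and in \cite{CG}. Charles \cite{Cha} obtained
the asymptotics of torus knot states from a different recursion, Hikami's
equation in the color \cite{Hik}.

\begin{proof}[Proof of the Theorem]
Substitute Lemma~\ref{two}, with $a=jk$, into Lemma~\ref{one}. The number
$C_k$ drops out because $\sum_jb_j=0$. Since $b_jg(N-jk)=c_jg(N)$, what
remains is
\begin{equation}\label{last}
K=-\frac{Gk^2}{8N}\sum_jb_jj^2
-\frac{g(N)}2\sum_jc_jW(\pi\I j/M)+O(k^{2-R}).
\end{equation}
In the first sum, the terms $j$ and $-j$ together contribute
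\[
\frac{Gk}{2M^2}(-1)^{(k-1)j}e^{-\frac{\pi\I kj^2}{2M}}\,
j^2\sin\frac{\pi j}m\,\sin\frac{\pi j}p,
\]
which equals $\langle L\rangle_k^{(j)}$ by (\ref{gauss}).

For the second sum, use $w(x)=\sum_{n\ge1}(-1)^{n-1}ne^{-nx}$, valid for
$\operatorname{Re}x>0$. As $\chi$ vanishes at even integers,
(\ref{fourier}) and (\ref{gen}) give
\[
\sum_jc_jw(x+\pi\I j/M)=\sum_{n\ge1}n\chi(n)e^{-nx}=-\tau'(x)
\qquad(x>0).
\]
The outer expressions are smooth at $x=0$, so all their derivatives agree
there. The second term of (\ref{last}) is thus
\[
\frac{g(N)}2\sum_{l=0}^{R-1}\frac{t^l}{l!}\,\tau^{(2l+1)}(0)
=\frac{e^{\pi\I N/2}}4\sum_{n=1}^R\frac{t^{n-1}}{n!}\,(x\tau)^{(2n)}(0),
\]
because $(x\tau)^{(2n)}(0)=2n\,\tau^{(2n-1)}(0)$. This proves
(\ref{main}) with the error $O(k^{2-R})$. Using $R+2$ in place of $R$
gives the stated error, since the two added terms are $O(k^{-R})$.

It remains to check the unknot. The substitution $r\mapsto\epsilon r$
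shows that (\ref{jones}) is symmetric in $m$ and $p$, so let $p=1$. The
right hand side of (\ref{jones}) is then
$\sum_r2e^{hmr(r+1)}\sinh\bigl(h(r+\frac12)\bigr)$. The terms $r$ and
$-1-r$ cancel, leaving only $r=(k-1)/2$, and hence $K=e^{\pi\I N/2}e^t$.
This agrees with (\ref{main}), as now $\sin(\pi j/p)=0$,
$\tau(x)=2\sinh x$ and $(x\tau)^{(2n)}(0)=4n$.
\end{proof}

\end{document}
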